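# Stability, Causality and the Exact ISCO of Spinning Particles around Einstein-Geometric Proca AdS Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the innermost stable circular orbit (ISCO) of a spinning test particle around Einstein-geometric Proca (EGP) anti-de Sitter (AdS) black holes. We use the Mathisson-Papapetrou-Dixon (MPD) equations with the Tulczyjew condition, keep all orders in the spin, and allow the particle to leave its orbital plane. The out-of-plane frequency is obtained in factorized form for an arbitrary static, spherically symmetric metric. Under mild conditions it implies that, for every aligned spin, the stable orbits end outside the photon sphere and are all timelike. The superluminal spin bound inferred from equatorial motion is therefore never reached. We show that a regular EGP black hole of mass $M$ has the Reissner-Nordström geometry in its strong-field region, up to corrections of order $M^2/l^2$, where $l$ is the AdS radius. There we give the ISCO in closed parametric form. We prove that its radius decreases with the Proca charge for every specific spin $s\ge -M$, and that for $s>0$ it has a single minimum and then grows without bound.

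## I. Introduction

When the affine connection is treated as independent of the metric, a term quadratic in the antisymmetric Ricci tensor turns the non-metricity vector into a massive vector field [1, 2]. With a negative cosmological constant, this extended metric-Palatini gravity (EMPG) reduces to an Einstein-Proca AdS system [3]. Its black holes were constructed numerically by Liu, Lü and Pope [4]. Phenomenological studies have instead used the first terms of the large-radius expansion of the metric [3, 5, 6].

Spinning particles probe such geometries through the spin-curvature coupling of the MPD equations [7, 8]. Rakhimova et al. [5] studied their equatorial motion in the truncated EGP metric. They found numerically that the ISCO moves inward as the Proca parameters or the spin increase, until it becomes superluminal at a spin $s_{\max}$. The same procedure is used for many other backgrounds [9, 10].

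Several analytic results are available. The planar equations can be reduced exactly [11], and Feng and Lin [12] recently treated them to all orders in spin in Schwarzschild spacetime. At linear order in spin, the ISCO shift is known [13] and the motion in any static spherical metric is integrable [14]. For geodesics of the Reissner-Nordström (RN) metric, the ISCO radius, energy and angular momentum decrease with the charge [15].

Radial stability is not sufficient, however. Suzuki and Maeda [16] discovered an out-of-plane instability in Schwarzschild and Kerr spacetimes, and found numerically that it moves the ISCO outward at large spin. Bizyaev [17] reduced the Schwarzschild problem and analyzed its bifurcations and asymmetric circular orbits. Mohseni [18] studied normal perturbations in Schwarzschild-like metrics using world-line deviations. References [16, 17] are the closest to this work, and the instability itself is not new.

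In this paper we obtain its exact form for arbitrary metric functions and prove that it removes the superluminal bound from the stable family. We then solve the ISCO problem for charged backgrounds that satisfy the EGP field equations. Section II identifies these backgrounds. Section III derives the stability conditions and treats the superluminal bound. Section IV determines the ISCO, and Section V concludes. We use geometric units and set the particle mass to one.

## II. Regular Static Black Holes in the EMPG Model

We take

$$
ds^2=-h\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad \hat Y=\phi(r)\,dt .
\tag{1}
$$

With $M_Y^2=-(1-\sigma^2)/4l^2$ and $0\le\sigma<1$, the field equations are [3]

$$
\begin{gathered}
fh'-f'h=M_Y^2r\phi^2,\qquad 
\frac{\sqrt{hf}}{r^2}\Big(r^2\sqrt{f/h}\,\phi'\Big)'=M_Y^2\phi,\\
1-f-\frac{r(hf)'}{2h}+\frac{3r^2}{l^2}-\frac{fr^2\phi'^2}{2h}=0 .
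\end{gathered}
\tag{2}
$$

For $r\ll l$, the metric of Refs. [3, 5] is

$$
h=1+\frac{m_1}{r^{1-\sigma}}+\frac{m_2}{r},\qquad f=1+\frac{n_1}{r^{1-\sigma}}+\frac{n_2}{r},
\tag{3}
$$

where $m_1=(1-\sigma)q_1^2/(3-\sigma)$ and $n_1=(1-\sigma)q_1^2/4$. These terms come from an expansion at $r\gg l$, and they do not solve (2) at $r\ll l$. Indeed, as $l\to\infty$ the first equation makes $h/f$ constant, whereas $m_1\ne n_1$ unless $q_1=0$. We therefore start from the horizon.

Put $h=N^2f$, $F=r^2\phi'/N$ and $\eta=\phi/(Nf)$. Equations (2) become

$$
\begin{aligned}
F'&=M_Y^2r^2\eta, & (rf)'&=1+\frac{3r^2}{l^2}-\frac{F^2}{2r^2}-\frac12M_Y^2r^2f\eta^2,\\
\frac{N'}{N}&=\frac12M_Y^2r\eta^2, & (f\eta)'&=\frac{F}{r^2}-\frac12M_Y^2rf\eta^3 .
\end{aligned}
\tag{4}
$$

We call a horizon $r_h$ regular if $f,\phi,N$ are $C^1$ there, with $f=\phi=0$, $f'>0$ and $N>0$. We normalize $N(r_h)=1$. The Proca charge $Q\ge0$ and the mass $M$ are defined by $F(r_h)=\sqrt2\,Q$ and $2M=r_h+Q^2/r_h$. We assume $Q<r_h$, so that $Q<M$.

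Fix $R>r_h$ and let $U=rf/(r-r_h)$ and $W=f\eta/(r-r_h)$, so that $\eta=rW/U$. By (4), $U$ and $W$ are the averages over $[r_h,r]$ of the expressions for $(rf)'$ and $(f\eta)'$. Together with the integrated equation for $F$, this is a smooth equation for $(F,U,W)\in C[r_h,R]^3$ on the open set $U>0$.

At $l^{-2}=0$ its solution is

$$
F=\sqrt2\,Q,\qquad U=1-\frac{Q^2}{rr_h},\qquad W=\frac{\sqrt2\,Q}{rr_h}.
$$

The linearization there is triangular with unit diagonal. The implicit function theorem gives a solution depending smoothly on $l^{-2}$ and $\sigma$. It is also smooth in $Q^2$, as one sees by rescaling $F$ and $W$ by $Q$. Since $f=O(r-r_h)$, the difference of two solutions is bounded by a multiple of its own integral, and Gronwall's inequality gives uniqueness. Away from $r_h$, Eqs. (4) control all radial derivatives. We have shown the following.

**Result 1.** *For large $l$ there is exactly one solution on $[r_h,R]$ with a regular horizon and given $M,Q$. It satisfies*

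$$
h,\ f=1-\frac{2M}{r}+\frac{Q^2}{r^2}+O(l^{-2})
\tag{5}
$$

*uniformly in $\sigma$. On compact subsets of $(r_h,R]$, the estimate may be differentiated in $r$ and $Q^2$.*

Masses and energies below are those measured in the zone $M\ll r\ll l$. We neither need nor prove the continuation of these solutions to the AdS boundary.

## III. Equations of Motion and Stability

In this section $h$ and $f$ are arbitrary smooth positive functions.

### A. Circular motion of a spinning particle

The MPD equations and the Tulczyjew condition are [7, 8]

$$
Dp^a=-\tfrac12R^a{}_{bcd}v^bS^{cd},\qquad DS^{ab}=p^av^b-p^bv^a,\qquad S^{ab}p_b=0 .
\tag{6}
$$

They conserve $p^ap_a=-1$ and $S^{ab}S_{ab}=2s^2$.

We use an orthonormal frame with $\mathbf e_0$ static, $\mathbf e_1$ radial and $\mathbf e_2$ along the tangential part of the momentum. Thus $p^3=0$. Superscripts on $p$, $v$ and $S$ always denote frame components. The world line is parametrized so that $v^0=1$, and a dot denotes the derivative along it. Define

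$$
\begin{gathered}
a=\frac{\sqrt f\,h'}{2h},\qquad b=\frac{\sqrt f}{r},\qquad k=\frac ab=\frac{rh'}{2h},\\
B=ab,\qquad C=\frac{f'}{2r},\qquad A=\frac{fh''}{2h}+k(C-B).
\end{gathered}
\tag{7}
$$

Photon spheres are located at $k=1$. The frame is transported according to

$$
\begin{aligned}
D\mathbf e_0&=a\mathbf e_1, & D\mathbf e_1&=a\mathbf e_0+bv^2\mathbf e_2+bv^3\mathbf e_3,\\
D\mathbf e_2&=-bv^2\mathbf e_1+\varpi\mathbf e_3, & D\mathbf e_3&=-bv^3\mathbf e_1-\varpi\mathbf e_2,
\end{aligned}
\tag{8}
$$

where $\varpi$ is fixed by $p^3=0$. The force in (6) is $Dp^a=\sum_b\kappa_{ab}S^{ab}v_b$, with the symmetric coefficients

$$
\kappa_{01}=A,\qquad \kappa_{02}=\kappa_{03}=B,\qquad \kappa_{12}=\kappa_{13}=C,\qquad \kappa_{23}=\frac{f-1}{r^2}.
$$

Write $\Sigma_1=S^{23}$ and $\Sigma_2=S^{31}$. The Tulczyjew condition gives

$$
(S^{12},S^{01},S^{02})=\varsigma\,(p^0,-p^2,p^1),\qquad p^0S^{03}=p^2\Sigma_1-p^1\Sigma_2
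$$

for some $\varsigma$. The conserved energy, total angular momentum and spin are

$$
\begin{gathered}
E=\sqrt h\,(p^0+\varsigma ap^2),\qquad J^2=J_3^2+\Sigma_1^2+f\Sigma_2^2,\qquad J_3=r(p^2+\varsigma bp^0),\\
s^2=\varsigma^2+\Sigma_1^2+\Sigma_2^2-(S^{03})^2 .
\end{gathered}
\tag{9}
$$

Planar motion has $\Sigma_1=\Sigma_2=0$ and $\varsigma=s$. We put $w=p^2/p^0>0$, so that $s>0$ means aligned spin. The $01$ and $02$ spin equations give the known velocity relations [5, 11]

$$
v^1=\frac{1-s^2B}{1-s^2C}\,\frac{p^1}{p^0},\qquad v^2=\frac{1-s^2A}{1-s^2C}\,w .
\tag{10}
$$

The radial momentum equation is

$$
\frac{\dot p^1}{p^0}=v^2(bw+sC)-(a+sAw)=\frac{\Phi}{1-s^2C},
\tag{11}
$$

where

$$
\Phi=b(1-s^2A)w^2+s(C-A)w-a(1-s^2C).
\tag{12}
$$

Circular orbits are the roots $0<w<1$ of $\Phi$. We consider simple roots with $s^2C\neq1$ and $1+sbw\ne0$. On such an orbit let $\gamma=(1-w^2)^{-1/2}$, and let $v$ denote the orbital speed, which is the second expression in (10). Since $v(1+sbw)-(w+sa)=s\Phi/(1-s^2C)$, we have

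$$
v=\frac{w+sa}{1+sbw},\qquad E=\sqrt h\,\gamma(1+saw),\qquad J=r\gamma(w+sb).
\tag{13}
$$

Regard $E$ and $J$ as functions of $(r,w)$. Equations (11) and (13) then say that $dE=\Omega\,dJ$ at a circular orbit, with $\Omega=\sqrt h\,v/r$.

### B. Radial and vertical frequencies

Reflection symmetry decouples perturbations within the orbital plane from those out of it.

For the first kind, let $w_c(r)$ and $J_c(r)$ describe the circular family. We have $\delta\Phi=\Phi_w(\delta w-w_c'\delta r)$, and at fixed $J$

$$
0=J_c'\,\delta r+r\gamma^3(1+sbw)(\delta w-w_c'\delta r).
$$

With $\dot r=\sqrt f\,v^1$, Eqs. (10) and (11) give $\delta\ddot r=-\omega_r^2\delta r$, where

$$
\omega_r^2=\frac{b\,(1-s^2B)\,\Phi_w}{\gamma^3(1-s^2C)^2(1+sbw)}\,J_c' .
\tag{14}
$$

For the second kind, $\Sigma_1,\Sigma_2,v^3,\varpi$ are of first order and $S^{03}=w\Sigma_1$. The $23$, $03$ and $31$ spin equations and the equation for $p^3$ read

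$$
\begin{aligned}
\dot\Sigma_1-bv\Sigma_2&=\gamma(w+sb)v^3, & w\dot\Sigma_1-a\Sigma_2&=\gamma(1+sbw)v^3,\\
\dot\Sigma_2+(bv-aw)\Sigma_1&=s\gamma\varpi, & \gamma w\varpi&=(Bw-\kappa_{23}v)\Sigma_1 .
\end{aligned}
$$

We eliminate $v^3$ from the first line and $\varpi$ from the second. Using $v-sa=w(1-sbv)$ from (13), we find

$$
\dot\Sigma_1=\gamma^2bw(1-k)\Sigma_2,\qquad \dot\Sigma_2=-bw\,\mathcal V\,\Sigma_1,
$$

where

$$
\mathcal V=1-k-T,\qquad T=sbv\left(1+\frac{1-f}{fw^2}\right).
\tag{15}
$$

Out-of-plane perturbations with $\Sigma_1=\Sigma_2=0$ are rigid tilts of the orbit.

**Result 2.** *In any metric (1), and to all orders in the spin, the nontrivial out-of-plane mode has the squared frequency*

$$
\omega_\perp^2=\gamma^2b^2w^2\,(1-k)\left[1-k-sbv\left(1+\frac{1-f}{fw^2}\right)\right].
\tag{16}
$$

We call an orbit stable if $\omega_r^2>0$ and $\omega_\perp^2>0$. The ISCO is the inner end of the interval of stable orbits that extends inward from large radii.

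For $s>0$ and $0<k<1$, these conditions also give nonlinear stability, provided $f\le1$. To see this, we expand $E$ to second order at fixed $J$ and $s$. From (9),

$$
\delta\varsigma=-\frac{\gamma^{-2}\Sigma_1^2+\Sigma_2^2}{2s},\qquad \delta J_3=-\frac{\Sigma_1^2+f\Sigma_2^2}{2J}.
$$

The out-of-plane part of the energy is therefore

$$
\Omega\,\delta J_3+\sqrt h\,\gamma(aw-bv)\,\delta\varsigma
=\frac{\sqrt h\,bw^2}{2\gamma s(w+sb)}\Big[\mathcal V\,\Sigma_1^2+\gamma^2(1-k)\Sigma_2^2\Big].
\tag{17}
$$

This reproduces both factors of (16) from the conservation laws alone.

The in-plane part is diagonal in $(\delta r,p^1)$. Its $(p^1)^2$ coefficient is $\sqrt h(1-sbv)/2\gamma$, which is positive because $sbv\le T<1$. This part is constant on the ellipses of the linearized motion, so it is positive definite. Hence the conserved function $(E-E_0)^2+(J-J_0)^2+(s-s_0)^2$ has an isolated zero at the orbit in the variables of (9). The orbit is thus Lyapunov stable up to rotations.

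### C. The superluminal bound

Consider a circular orbit with $s>0$, $0<k<1$, $f\le1$ and $\omega_\perp^2\ge0$. Then $sbv\le T\le1-k<1$. If $v\ge1$, this gives $sb<1$, and (13) yields

$$
v=w+sb(k-wv)\le w+sb(1-w)<1,
$$

a contradiction. So the orbit is timelike.

Next, suppose that on a shell $r_{\rm ph}\le r\le R$

$$
k(r_{\rm ph})=1,\qquad 0<k<1\ \text{ for } r>r_{\rm ph},\qquad f<1,\qquad A<C .
\tag{18}
$$

Wherever $s^2C<1$, the function $\Phi$ increases for $w>0$. It is negative at $w=0$ and equals $(C-A)(s^2a+s\sqrt k)>0$ at $w=\sqrt k$. There is thus exactly one circular orbit at each such radius.

This family continues inward until $r=r_{\rm ph}$ or $s^2C=1$. If $s^2C\to1$, then $w\to0$ and $v\to sa>0$, so $\mathcal V\to-\infty$. Otherwise $\mathcal V=-T<0$ at $r_{\rm ph}$. In both cases $\mathcal V$ turns negative before the end is reached.

**Result 3.** *Let $s>0$. Where $0<k<1$ and $f\le1$, every null or spacelike circular orbit is exponentially unstable. Under (18), with $s^2C(R)<1$, a stable family followed inward from $R$ ends at a timelike orbit strictly outside the photon sphere. No value of the spin makes the ISCO superluminal.*

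The hypothesis $A<C$ is easy to check, because

$$
C-A=(1-k)C+kB-\frac{fh''}{2h}.
$$

It holds whenever $0<k\le1$, $f'\ge0$ and $h''\le0$.

Result 3 therefore also applies to the truncated metric (3). For $m_2,n_2<0$, the conditions $f<1$, $f'>0$, $h'>0$ and $h''<0$ all hold in the static region as long as

$$
r^\sigma<\min\left\{\frac{|n_2|}{n_1},\ \frac{|m_2|}{(1-\sigma)m_1}\right\}.
$$

For the values $q_1=1$, $q_2=0.5$, $\sigma=0.8$ used in Ref. [5], with the mass normalization of Ref. [3], this range extends to $r\simeq68$.

Inside the photon sphere both factors in (16) are negative, so a detached set of linearly stable orbits may exist there. By (17) these orbits are not energy minima, and an unstable band separates them from the exterior family.

## IV. Spinning Particles around Einstein-Geometric Proca AdS Black Holes

We now use the leading term of (5), with $0\le Q\le M$, and restore the $l^{-2}$ corrections at the end.

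### A. Circular orbits in closed form

Introduce

$$
q=\frac{Q^2}{Mr-Q^2},\qquad c=3-q,\qquad x=s\sqrt B,\qquad y=\frac{w}{\sqrt k},\qquad z=xy .
$$

Here $B=C=(Mr-Q^2)/r^4$, $A=-(2-q)B$ and $\kappa_{23}=-(2+q)B$. Since $k-q=(M^2-Q^2)/[f(Mr-Q^2)]$, outside the photon sphere we have

$$
0\le q\le k<1,\qquad 2<c\le3,
$$

and (18) holds. The condition $\Phi=0$ becomes

$$
cz(1+z)=(1-x^2)(1-y^2).
\tag{19}
$$

For $|x|<1$ its positive root is

$$
y=\frac{\sqrt{c^2x^2+4(1-x^2)[1+(2-q)x^2]}-cx}{2[1+(2-q)x^2]} .
$$

All of the following are therefore explicit functions of $(x,q)$:

$$
\begin{gathered}
\epsilon=\frac{cx^2}{1-x^2},\qquad \nu=\frac{v}{\sqrt k}=\frac{x+y}{1+z}=(1+\epsilon)y,\qquad P=\nu y,\\
\Theta=\frac{1-y^2}{1+P},\qquad G=\frac{1+\nu x}{1-x^2}=\frac{2}{1-x^2}-\frac1{1+z},\qquad \tau=\frac{1+q}{c},\\
\alpha=\frac{cG}{2}-q\tau,\qquad \beta=\frac G2+\tau,\qquad \lambda=\Theta\alpha,\qquad \mu=\Theta\beta .
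\end{gathered}
\tag{20}
$$

At fixed $M$ we use the derivatives $d_r=r\partial_r$, $d_Q=(Mr-Q^2)\partial/\partial Q^2$ and $d_s=s\partial_s$. Differentiating (19) gives $d\ln y=-\Theta(G\,d\ln|x|+d\ln c)$. Hence:

| | $d\ln\lvert x\rvert$ | $dq$ | $d\ln k$ | $d\ln y$ |
|---|---|---|---|---|
| $d_r$ | $-c/2$ | $-q(1+q)$ | $-(1-q+2k)$ | $\lambda$ |
| $d_Q$ | $-1/2$ | $1+q$ | $-(1+k)$ | $\mu$ |
| $d_s$ | $1$ | $0$ | $0$ | $-\Theta G$ |

Equations (13) and (15) now give $J_c'=\gamma^3w(1+z)\mathcal R$ and $\mathcal V=1-k-T$, with

$$
\mathcal R=K-k(1+P),\qquad K=\frac{1+q}2+\epsilon+\lambda,\qquad T=x(1+\epsilon)\left(y+\frac{2+q}{y}\right).
\tag{21}
$$

An orbit is stable exactly when $\mathcal R>0$ and $\mathcal V>0$. Both conditions are linear in $k$, so the marginal orbits are

$$
k=\frac{K}{1+P}\quad\text{(radial)},\qquad k=1-T\quad\text{(vertical)}.
\tag{22}
$$

Their physical parameters follow from

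$$
\frac rM=\frac{1+(2+q)k}{(1+q)k},\qquad \frac{Q^2}{M^2}=\frac{q}{1+q}\,\frac rM,\qquad \frac sM=x\sqrt{1+q}\left(\frac rM\right)^{3/2}.
\tag{23}
$$

### B. Dependence of the marginal orbits on radius, charge and spin

To decide which branch of (22) is the ISCO, we need the signs of several derivatives. From (20),

$$
\begin{gathered}
d\ln\epsilon=d\ln c+\frac{2\,d\ln|x|}{1-x^2},\qquad dP=2P\,d\ln y+y^2d\epsilon,\\
d\Theta=-H\,d\ln y-\frac{\Theta y^2}{1+P}\,d\epsilon,\qquad H=\frac{2(y^2+P)}{(1+P)^2}\le1,\\
dG=\frac{4x^2\,d\ln|x|}{(1-x^2)^2}+\frac{z\,(d\ln|x|+d\ln y)}{(1+z)^2},\qquad
d\alpha=\frac c2\,dG-\Big(\beta+\frac{4q}{c^2}\Big)dq .
\end{gathered}
\tag{24}
$$

In particular,

$$
0\le-d_r\epsilon\le\frac{c\epsilon}{1-x^2},\qquad 0\le-d_Q\epsilon\le\frac{4x^2}{(1-x^2)^2}.
$$

Where $\mathcal R=0$,

$$
\begin{aligned}
d_r\mathcal R&=K(1-q+2k)-\tfrac12q(1+q)+d_r\epsilon+d_r\lambda-k\,d_rP,\\
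d_Q\mathcal R&=K(1+k)+\tfrac12(1+q)+d_Q\epsilon+d_Q\lambda-k\,d_QP .
\end{aligned}
\tag{25}
$$

Using $d_Qf=kf$ and the form $1-y^2=cz+\epsilon y(x+y)$ of (19), we also obtain

$$
\begin{gathered}
d_QJ=\gamma r\sqrt k\left[\gamma^2(1+z)y\Big(\mu-\frac{1+k}2\Big)+\frac x2\right],\qquad
d_Q\ln E=-\frac{k\gamma^2y^2\,\mathcal N}{2(1+kz)},\\
\mathcal N=k\Big(2+\frac xy-2z\Big)+\frac{qx}y-\Big(1+\frac xy\Big)(2\mu+\epsilon).
\end{gathered}
\tag{26}
$$

Steps 1–6 treat $s\ge0$. In this case $y,\nu,P\le1$ and $G\ge1$, so $\alpha>0$ and $\lambda,\mu\ge0$. Equations (19) and (20) imply

$$
cx\le\frac1y-y\le\frac{cx}{1-x},\qquad G\le\frac1{1-x},\qquad \Theta\le\frac{cx}{2(1-x)} .
\tag{27}
$$

**1. The vertical condition.** The factor $y+(2+q)/y$ decreases with $y$. The table therefore gives $d_rT\le0$, $d_sT>0$ for $s>0$, and

$$
d_Q\ln T\le-\frac12+\frac{1+q}{2+q}\le\frac q4 .
$$

Hence $d_r\mathcal V>0$, and $d_s\mathcal V<0$ for $s>0$. Where $\mathcal V\ge0$ we have $T<1$, so $d_Q\mathcal V\ge k(1+k)-q/4>0$.

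**2. Bounds on a radially marginal orbit.** In Steps 2–6 we assume $\mathcal R=0$ and $\mathcal V\ge0$. Then $k\ge K/2\ge\frac14+\frac\epsilon2$. By (27) and $(1+q)c\ge3$,

$$
y+\frac{2+q}y=\frac{3+q}2\Big(\frac1y+y\Big)+\frac{1+q}2\Big(\frac1y-y\Big)\ge3+q+\frac{3x}2 .
$$

If $x\ge\frac15$, then $\epsilon>\frac1{12}$ and $k+T>\frac7{24}+\frac15\cdot\frac{13}{12}\cdot\frac{33}{10}>1$, contradicting $\mathcal V\ge0$. Using also $T\le1-q$, we conclude that

$$
x<\frac15,\qquad x\le\frac{1-q}{3+q}.
\tag{28}
$$

With (27), this yields

$$
y>\frac23,\quad G\le1+\frac{5x}4,\quad \Theta\le\frac{5cx}8,\quad \epsilon\le\frac{25cx^2}{24}\le\frac18,\quad \lambda\le\frac{25c^2x}{64},\quad \mu\le\frac{65x}{32}\le\frac{13}{32}.
$$

For $d=d_r$ or $d_Q$, Eqs. (24) give

$$
d\Theta\ge-d\ln y,\qquad k\,dP\le K\,d\ln y,\qquad dG\ge\frac{x\,d\ln x}{(1-x)^2}\ge\frac{25x}{16}\,d\ln x .
\tag{29}
$$

**3. The radial derivative.** Since $2k\ge K$, we have $1-q+2k-\lambda\ge c/2$. By (24) and (29), $d_r\lambda\ge-\frac c2G\lambda-\frac{25}{64}c^2x\Theta$. Substituting in (25),

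$$
\begin{aligned}
d_r\mathcal R&\ge\frac34(1-q^2)-\frac{13}{24}c\epsilon-\frac c2(G-1)\lambda-\frac{25}{64}c^2x\Theta\\
&\ge\frac34(1-q^2)-\Big(\frac{325}{576}+\frac{375}{256}\Big)c^2x^2 .
\end{aligned}
$$

The constant in parentheses is smaller than $25/12$. Moreover, $c^2x^2\le\frac9{25}(1-q^2)$. This follows from the first bound in (28) for $q\le\frac35$, and from the second for $q\ge\frac35$. Thus $d_r\mathcal R>0$.

**4. The charge derivative.** Equations (25) and (29) give

$$
d_Q\mathcal R\ge(K-\beta\lambda)+K(k-\mu)+(1+q)\Big(\frac12-\mu-\frac{4q\Theta}{c^2}\Big)+\frac c2\Theta\,d_QG+d_Q\epsilon .
$$

We bound the terms in turn.

- The first is at least $\frac12$, because $(\beta-1)\lambda\le(\tau-\frac13)\lambda\le\frac{5q}{16}$.
- The second is at least $K(\frac K2-\frac{13}{32})\ge-\frac5{64}$, because $K\ge\frac12$.
- The third is positive, because $\frac{4q\Theta}{c^2}\le\frac{5q(1-q)}{2(9-q^2)}\le\frac5{64}$.
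- The last two are at least $-\frac{45}{512}$ and $-\frac{25}{144}$.

The sum is positive, so $d_Q\mathcal R>0$.

**5. The spin derivative.** For $s>0$,

$$
d_s\nu=\frac{(1-\nu^2)(x-y)}{(1-x^2)(1+P)}<0 .
$$

Hence $y$ and $P$ decrease with $s$, while $\epsilon$ and $\Theta$ increase. Since $\Theta G<1$, both $z$ and $G$ increase, and so does $\alpha$. Therefore $d_s\mathcal R>0$.

**6. Energy and angular momentum.** We have $y\big(\frac{1+k}2-\mu\big)\ge\frac23\cdot\frac7{32}>\frac x2$, so $d_QJ<0$. Since $x/y<0.3$,

$$
\mathcal N\ge0.9K+qx-1.3(2\mu+\epsilon).
$$

Also,

$$
2.6\mu-0.9\lambda=\Theta(2.6\tau-0.05G)+0.9q\mu\le0.325(1+q)+2qx .
$$

Thus $\mathcal N\ge0.125(1+q)-0.4\epsilon-qx\ge0.075(1-q)>0$, and $d_QE<0$.

**7. Anti-aligned spin.** Let $-M\le s<0$ and $r\ge4M$. Then $q\le\frac13$, $k\le\frac12$ and $-\frac18\le x<0$. Equation (19) gives $y>1$ and

$$
y-\frac1y=\frac{c|x|(1+z)}{1-x^2}\le\frac13 .
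$$

From (20) we obtain, in order,

$$
\begin{gathered}
y<1.2,\quad |z|<0.15,\quad \epsilon\le\tfrac1{21},\quad 1<P<1.51,\quad 0.4c|x|\le-\Theta\le\tfrac16,\\
0.82<G<1,\quad 0.92<\alpha<1.5,\quad 0<\beta<1,\quad H>0.93 .
\end{gathered}
$$

These orbits have $v=\sqrt k(1+\epsilon)y<1$ and $T<0$. They are therefore timelike and vertically stable.

The bounds also give $-\frac14\le\lambda<-\epsilon$, so

$$
\frac14+\frac q2+\epsilon\le K<\frac23 .
$$

At $r=4M$ we have $k\ge\frac13$, and hence $\mathcal R<0$ there.

For $d=d_r$ or $d_Q$, Eqs. (24) now give

$$
dP<0,\qquad d\Theta\ge0.93|d\ln y|-0.6|\Theta\,d\epsilon|,\qquad dG\le0.21\big(\big|d\ln|x|\big|+|d\ln y|\big).
$$

It follows that $d_r\alpha\le1.08$ and $d_Q\alpha\le0.21$. Consequently,

$$
d_r\lambda\ge|\Theta|\,[\alpha(0.93\alpha-0.09)-1.08]\ge-0.07,\qquad d_Q\lambda\ge-0.05 .
$$

At a zero of $\mathcal R$, Eq. (25) and $k\ge q$ then yield

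$$
d_r\mathcal R\ge\tfrac14-2.05\epsilon-0.07>0,\qquad d_Q\mathcal R\ge\tfrac12-0.07-0.05>0 .
$$

Both terms of $d_QJ$ in (26) are negative. Finally, $k=K/(1+P)>0.09$ gives $\mathcal N\ge(1+x/y)(2k-\epsilon)>0$, so $d_QE<0$.

### C. The innermost stable circular orbit

Let $s>0$. As $r\to\infty$, $\mathcal V\to1$ and $\mathcal R\to\frac12$. By Step 1 and Section III C, $\mathcal V$ has exactly one zero $r_\perp$. It increases with $s$ and decreases with $Q$.

By Step 3, $\mathcal R$ can cross zero on $[r_\perp,\infty)$ only upward. It therefore has exactly one zero $r_\parallel$ there if $\rho(s)\equiv\mathcal R(r_\perp(s))\le0$, and none otherwise. By Steps 3–5, $r_\parallel$ decreases with both $Q$ and $s$.

The same steps show that $\rho'>0$ at every zero of $\rho$. As $s\to0$, $k(r_\perp)\to1$ and $\rho\to\frac{1+q}2-2<0$. As $s\to\infty$, the bound $x<1$ forces $k(r_\perp)\to0$, and $\rho\ge\frac12-2k>0$. Hence $\rho$ has exactly one zero $s_*(Q)$.

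Vertical stability also requires $x<1/(3+q)$. Since $(3+q)^2\ge8(1+q)$, Eq. (23) gives $r^3>8Ms^2$.

For $s=0$, Step 3 gives a unique simple zero of $\mathcal R$. For $-M\le s<0$, Step 7 does the same on $r>4M$.

At a radially marginal orbit, $E_c'=\Omega J_c'=0$. The total charge derivatives of $E$ and $J$ along the ISCO thus equal the partial derivatives (26). We have proved the main result.

**Result 4.** *Let $0\le Q\le M$ and $s\ge-M$. The ISCO exists, is timelike, and is given by (22) and (23). Moreover:*

1. *$r_{\rm ISCO}$ is a strictly decreasing function of $Q$.*
2. *There is a unique $s_*(Q)>0$ such that the ISCO is radially marginal for $s<s_*$ and vertically marginal for $s>s_*$.*
3. *For $s<s_*$, both $\partial E_{\rm ISCO}/\partial Q^2$ and $\partial J_{\rm ISCO}/\partial Q^2$ are negative.*
4. *$r_{\rm ISCO}$ strictly decreases with $s$ on $(0,s_*)$ and strictly increases on $(s_*,\infty)$. For all $s>0$, $r_{\rm ISCO}>2(Ms^2)^{1/3}$.*

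The frequencies (14) and (16) depend smoothly on the metric and its first three derivatives. The zeros that define the ISCO are simple, and the derivative inequalities above are strict.

Result 1 therefore carries these conclusions over to finite $l$. On any compact set of parameters with $Q<M$ and $s\ge-M$, and for $l$ large enough, the ISCO of the exact EGP solution is timelike and differs from (23) by $O(l^{-2})$. Its radius strictly decreases with $Q$. So do its energy and angular momentum, on compact subsets of $s<s_*$. The Proca mass parameter $\sigma$ enters only through the $O(l^{-2})$ term.

Direct substitution in (22) and (23) at $Q=0$ gives three checks against earlier work.

- For small $x$, the radial branch is $k=\frac14(1+6x)+O(x^2)$. This gives the known shift $r_{\rm ISCO}=6M-2\sqrt{2/3}\,s+O(s^2)$ [13].
- The two branches meet at $x\simeq0.1315$, $k\simeq0.544$. Thus $s_*\simeq0.989M$, and the smallest ISCO radius is about $3.84M$. Suzuki and Maeda [16] report a numerical threshold of $0.98M$.
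- The continued radial branch reaches $v=1$ at $x\simeq0.4105$, $k\simeq1.887$, where $s\simeq1.652M$. This is the value $s_{\max}$ of Ref. [5]. That orbit has $r\simeq2.53M$, so it lies inside the photon sphere and beyond the unstable band.

## V. Conclusions

We have determined the ISCO of a spinning particle around regular EGP AdS black holes with $M\ll l$, without expanding in the spin or confining perturbations to a plane. The main findings are as follows.

- The strong-field geometry is RN up to $O(l^{-2})$. At leading order, the horizon charge $Q$ replaces the three Proca parameters of the truncated metric.
- The vertical frequency (16) holds in every static spherical metric. Under (18), it ends the stable family at a timelike orbit for every aligned spin, so the bound $s_{\max}$ does not constrain the ISCO. This applies to the truncated metric as well.
- The ISCO has the closed form (22)–(23). Its radius decreases with $Q$ for all $s\ge-M$, and its energy and angular momentum do so for $s<s_*$. Its inward motion with increasing spin reverses at $s_*$.

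These statements are exact within the pole-dipole model with the Tulczyjew condition. For a real body with $s\sim M$, higher multipoles and self-force effects also contribute. We have not treated particle collisions or spins $s<-M$. For black holes with $M\sim l$, Eqs. (14) and (16) remain valid, but the monotonicity of the ISCO is open.

## References

1. V. Vitagliano, T. P. Sotiriou and S. Liberati, Phys. Rev. D **82**, 084007 (2010).
2. D. Demir and B. Puliçe, JCAP **04**, 051 (2020).
3. E. Ghorani, B. Puliçe, F. Atamurotov, J. Rayimbaev, A. Abdujabbarov and D. Demir, arXiv:2304.03660.
4. H.-S. Liu, H. Lü and C. N. Pope, arXiv:1402.5153.
5. G. Rakhimova, B. Puliçe, E. Ghorani, F. Atamurotov and A. Abdujabbarov, arXiv:2603.28181.
6. E. Ghorani, B. Puliçe, F. Atamurotov and A. Abdujabbarov, arXiv:2612.40418.
7. M. Mathisson, Acta Phys. Pol. **6**, 163 (1937); A. Papapetrou, Proc. R. Soc. A **209**, 248 (1951); W. G. Dixon, Proc. R. Soc. A **314**, 499 (1970).
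8. W. Tulczyjew, Acta Phys. Pol. **18**, 393 (1959).
9. Y.-P. Zhang, S.-W. Wei, W.-D. Guo, T.-T. Sui and Y.-X. Liu, arXiv:1711.09361.
10. C. Conde et al., arXiv:1905.01323; S. Jumaniyozov et al., arXiv:2607.12486; A. Alimova et al., arXiv:2608.10469.
11. K. P. Tod, F. de Felice and M. Calvani, Nuovo Cimento B **34**, 365 (1976); R. Hojman and S. Hojman, Phys. Rev. D **15**, 2724 (1977).
12. C.-J. Feng and R.-H. Lin, arXiv:2608.29115.
13. P. I. Jefremov, O. Yu. Tsupko and G. S. Bisnovatyi-Kogan, Phys. Rev. D **91**, 124030 (2015).
14. V. Witzany and G. A. Piovano, Phys. Rev. Lett. **132**, 171401 (2024).
15. D. Pugliese, H. Quevedo and R. Ruffini, arXiv:1012.5411.
16. S. Suzuki and K. Maeda, Phys. Rev. D **55**, 4848 (1997); Phys. Rev. D **58**, 023005 (1998), arXiv:gr-qc/9712095.
17. I. Bizyaev, arXiv:2511.23154.
18. M. Mohseni, arXiv:1005.3110.
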